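# Sharp off-diagonal Ramsey bounds for slowly growing hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mattheus, Mubayi, Nie and Verstraëte proved that $r(F,n)=\Omega(n^k/(\log n)^{2k-2})$ for every slowly growing $k$-graph $F$ that is not $k$-partite, where $k\ge3$. We improve this to $\Omega(n^k/\log n)$, which is best possible. This proves their conjecture that $r(F_5,n)=\Theta(n^3/\log n)$. More generally, for every $d\ge1$ we give a structural condition on $F$ that implies $r(F,n)=\Omega(n^{(k-1)d+1}/(\log n)^d)$. This bound is attained, up to a constant factor, for all $k$ and $d$. We also prove that taking the cone over a $k$-graph raises its Ramsey exponent by exactly $k-1$.

## 1. Introduction

A $k$-graph is a $k$-uniform hypergraph. The Ramsey number $r(F,n)$ is the least $N$ such that every $F$-free $k$-graph on $N$ vertices has an independent set of size $n$. We write $\alpha(H)$ for the independence number of $H$. Throughout, $k\ge3$ is fixed and logarithms are natural.

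For $2\le \ell<k$, call a $k$-graph **$\ell$-growing** if its edges can be ordered as $e_1,\dots,e_t$, with $t\ge1$, so that
$$|e_i\cap(e_1\cup\dots\cup e_{i-1})|\ge \ell\qquad(2\le i\le t).$$
An $\ell$-growing subgraph is always taken without isolated vertices. A $k$-graph is **slowly growing** if it is $(k-1)$-growing.

The **cone** over $F$, written $\operatorname{cone}(F)$, is obtained from $F$ by adding a set $S$ of $k-1$ new vertices and all edges $S\cup\{v\}$ with $v\in V(F)$. Every cone is slowly growing. Let $T_k$ be the cone over a single edge, and let $F_{2k-1}$ be $T_k$ with one edge containing $S$ removed. Both are slowly growing and not $k$-partite. For example, $F_5=\{123,124,345\}$.

### Previous results

Mattheus, Mubayi, Nie and Verstraëte [16] proved that every slowly growing $k$-graph $F$ that is not $k$-partite satisfies
$$r(F,n)=\Omega\big(n^k/(\log n)^{2k-2}\big).\tag{1}$$
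Kostochka, Mubayi and Verstraëte [13] proved $r(T_k,n)=O(n^k/\log n)$. Bohman, Mubayi and Picollelli [2] proved the matching lower bound for $T_k$, but this does not apply to its subgraph $F_{2k-1}$. To my knowledge, the best bounds for $F_5$ have remained
$$\Omega(n^3/\log^4n)\le r(F_5,n)\le O(n^3/\log n).$$
Conjecture 1 of [16] states that the upper bound is tight.

Later work determined when $r(F,n)$ is polynomial. Following [4, 5], Gishboliner, Hajebi and Li [8] (for $k=3$) and Hajebi [10] (for all $k$) proved that this happens exactly when $F$ is contained in an iterated blow-up of an edge. Their superpolynomial bounds supersede (1) outside that class. This paper gives sharp bounds inside the class, which includes $F_{2k-1}$, $T_k$ and their iterated cones.

### New results

**Theorem 1.** For every $k\ge3$ there is $c_k>0$ such that every slowly growing $k$-graph $F$ that is not $k$-partite satisfies
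$$r(F,n)\ge c_k\frac{n^k}{\log n}\qquad(n\ge2).$$
Consequently $r(F_{2k-1},n)=\Theta(n^k/\log n)$. In particular, $r(F_5,n)=\Theta(n^3/\log n)$.

Theorem 1 is one case of a result that also improves the power of $n$. A **splitting** of a $k$-graph $G$ is a partition $V(G)=V_1\cup\dots\cup V_k$ in which every edge either lies inside one class or has one vertex in each class. Classes may be empty. Define families $\mathcal A_d^\ell$ of $k$-graphs recursively:

- $\mathcal A_0^\ell$ consists of the edgeless $k$-graphs.
- $H\in\mathcal A_d^\ell$ if every $\ell$-growing subgraph $G$ of $H$ has a splitting with $G[V_i]\in\mathcal A_{d-1}^\ell$ for all $i$.

These families are closed under taking subgraphs. They are also closed under disjoint unions, because $\ell$-growing subgraphs are connected. Note that $H\in\mathcal A_1^\ell$ exactly when all $\ell$-growing subgraphs of $H$ are $k$-partite.

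**Theorem 2.** Fix $2\le\ell<k$ and $d\ge1$. For $n\ge2$, let $R_d^\ell(n)$ be the largest number of vertices of a $k$-graph $H\in\mathcal A_d^\ell$ with $\alpha(H)<n$. Then
$$R_d^\ell(n)=\Theta\left(n\Big(\frac{n^{k-1}}{\log n}\Big)^{d/(k-\ell)}\right),$$
where the constants depend only on $k$ and $d$. Every $F\notin\mathcal A_d^\ell$ satisfies $r(F,n)>R_d^\ell(n)$.

The lower bound in Theorem 1 is the case $\ell=k-1$, $d=1$. Smaller values of $\ell$ cover hypergraphs that are not slowly growing. For instance, the $4$-graph $\{1234,1256,3456\}$ has Ramsey number $\Omega(n^{5/2}/\sqrt{\log n})$.

For $\ell=k-1$, the bound is attained by a single slowly growing hypergraph for every $d$. Let $T_{k,0}$ be one edge, and let $T_{k,d}=\operatorname{cone}(T_{k,d-1})$.

**Corollary 3.** For all fixed $k\ge3$ and $d\ge1$,
$$r(T_{k,d},n)=\Theta\left(\frac{n^{(k-1)d+1}}{(\log n)^d}\right).$$
The same holds for the $(d-1)$-fold cone over $F_{2k-1}$.

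For example, the seven-vertex $3$-graph $T_{3,2}$ has Ramsey number $\Theta(n^5/\log^2n)$. For this hypergraph, (1) gives exponent $3$ and the usual deletion method gives exponent $4$.

For graphs, the same definition gives $T_{2,d}=K_{d+2}$. Corollary 3 is therefore a hypergraph counterpart, with no $o(1)$ term, of the estimate $r(K_{d+2},n)=n^{d+1}/(\log n)^{d+o(1)}$ reached through [17, 3, 18, 15]. Our proof needs $k\ge3$ and does not use those results.

Our last result concerns arbitrary cones.

**Theorem 4.** Let $k\ge3$, and let $F$ be a $k$-graph with at least one edge. If $r(F,n)=n^{\rho+o(1)}$, then
$$r(\operatorname{cone}(F),n)=n^{\rho+k-1+o(1)}.$$

For example, the $3$-uniform loose triangle has $\rho=3/2$ by [12]. Its cone is thus a slowly growing $3$-graph with Ramsey number $n^{7/2+o(1)}$.

### Method

The construction in [16] places random complete $k$-partite $k$-graphs on the blocks of an algebraic design, in the spirit of [6, 17]. It then counts independent sets with containers, which costs logarithmic factors. We choose the blocks independently at random and discard an edge when some block meets it in the wrong way. The deletions can then be controlled well enough for a direct union bound.

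Random overlapping multipartite blocks, followed by deletions, were used for graphs by Gowers and Janzer [9]. Our construction was also motivated by the overlaid blow-ups of Hefty, Horn, King and Pfender [11]. Controlling deletions by large deviations goes back to Krivelevich [14]. For $d\ge2$ we pass to a maximal kernel, as in proofs of the sunflower lemma [1]. The random labelling of $(k-1)$-sets in Section 5 adapts an idea from [4, 5].

We use the following standard bounds for a binomial variable $X$ with mean $\mu$, any real $x\ge\mu$, and any integer $j\ge0$:
$$\Pr(X\le\mu/2)\le \exp(-\mu/8),\qquad \Pr(X\ge2x)\le\exp(-x/3),\qquad \Pr(X\ge j)\le\frac{\mu^j}{j!}.\tag{2}$$

## 2. Random blocks

A **block** on a set $V$ is a $k$-tuple $B=(B_1,\dots,B_k)$ of disjoint subsets of $V$, called its **parts**. Write $V(B)=B_1\cup\dots\cup B_k$. A **transversal** of $B$ is a $k$-set with one vertex in each part. Families of blocks are indexed, and blocks with different indices count as different.

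In a **random block with parameter $m\ge k$**, each vertex independently goes into $B_i$ with probability $1/m$ for each $i$, and into no part with probability $1-k/m$.

**Proposition 5.** Fix $2\le\ell<k$, an integer $d\ge1$ and a real $A\ge1$. There are constants $c,\delta\in(0,1)$ and $0<\varepsilon\le k^{-\ell}$ for which the following holds. Put
$$m=\Big(\frac{c\,n^{k-1}}{\log n}\Big)^{1/(k-\ell)},\qquad M=\lfloor\varepsilon m^\ell\rfloor,$$
and take $M$ independent random blocks with parameter $m$ on a set $V$ with $|V|\le n^A$. With probability $1-o(1)$ as $n\to\infty$, they have the following property.

> **(P)** Let $K$ be a set of at most $d$ blocks, and let $I\subseteq V$ with $|I|\ge n$. Suppose that every part of every block outside $K$ contains at most $\delta|I|$ vertices of $I$. Then some block $B\notin K$ has a transversal $e\subseteq I$ such that $|e\cap V(B')|<\ell$ for every block $B'\notin K\cup\{B\}$.

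*Proof.* Set
$$b=\binom k\ell,\qquad \gamma=\frac{4^{-(b+1)}}{b\,\ell^\ell},\qquad \sigma=\sum_{j\ge1}\frac{j^\ell}{j!},\qquad D=A+1,$$
$$\varepsilon=\frac{\gamma}{6\sigma k^\ell},\qquad \delta=\frac{\gamma}{4Dk^3},\qquad c=\frac{\varepsilon}{10D}.$$
Let $n$ be large and put $\lambda=kn/m$. Since $k-\ell\le k-2$, we have $m\ge n^{1+1/(k-2)-o(1)}$. Hence
$$\lambda\le n^{-1/k}.\tag{3}$$

Fix a set $I$ of exactly $n$ vertices and a set $K$ of at most $d$ block indices. In Steps 1–3, "block" means a block outside $K$. Call $I\cap V(B)$ the **trace** of $B$, and let $X_B$ be its size. The variables $X_B$ are independent and binomial with mean $\lambda$.

Say that $(I,K)$ **fails** if $X_B\le2k\delta n$ for all blocks $B$, but the conclusion of (P) is false. We first prove that
$$\Pr\big((I,K)\text{ fails}\big)\le3n^{-Dn}.\tag{4}$$

**Step 1: the traces cover few $\ell$-sets.** Let $W_B=X_B^\ell$ if $\ell\le X_B\le2k\delta n$, and let $W_B=0$ otherwise. Put
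$$\theta=\frac{2D}{\gamma}\,n^{1-\ell}\log n.$$
Since $\ell\ge2$, we have $\theta=o(1)$. We claim that
$$\lambda^j\exp(\theta j^\ell)\le3\lambda^\ell\qquad\text{for all integers }\ell\le j\le2k\delta n.\tag{5}$$
For $j=\ell$ this follows from $\theta=o(1)$. For $j>\ell$ we have $j\le(\ell+1)(j-\ell)\le k(j-\ell)$ and $(j/n)^{\ell-1}\le2k\delta$. Therefore
$$\theta j^\ell=\frac{2D}{\gamma}\Big(\frac jn\Big)^{\ell-1}j\log n\le\frac{4Dk^2\delta}{\gamma}(j-\ell)\log n=\frac{j-\ell}{k}\log n,$$
and (5) follows from (3).

Using $\exp(x)-1\le x\exp(x)$, together with (2) and (5), we get
$$\mathbb E\exp(\theta W_B)\le1+\sum_{\ell\le j\le2k\delta n}\frac{\lambda^j}{j!}\,\theta j^\ell\exp(\theta j^\ell)\le1+3\sigma\theta\lambda^\ell.$$
Since $M\lambda^\ell\le\varepsilon k^\ell n^\ell$, independence gives
$$\mathbb E\exp\Big(\theta\sum_BW_B\Big)\le\exp(3\sigma\theta\varepsilon k^\ell n^\ell)=\exp(\theta\gamma n^\ell/2).$$
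By Markov's inequality,
$$\Pr\Big(\sum_BW_B>\gamma n^\ell\Big)\le\exp(-\theta\gamma n^\ell/2)=n^{-Dn}.\tag{6}$$

**Step 2: many traces are transversals.** Call $B$ a **candidate** if each of its parts contains exactly one vertex of $I$. The number $Y$ of candidates is binomial. Its mean is
$$(M-|K|)\,\frac{n(n-1)\cdots(n-k+1)}{m^k}\Big(1-\frac km\Big)^{n-k}=(1+o(1))\frac{\varepsilon n^k}{m^{k-\ell}}=(10D+o(1))\,n\log n,$$
where we used (3). By (2),
$$\Pr(Y<4Dn\log n)\le n^{-Dn}.\tag{7}$$

**Step 3: some candidate shares no $\ell$-set with another trace.** Reveal which blocks are candidates, and reveal the traces of all the other blocks. This determines $Y$ and every $X_B$. Conditional on this information, the traces $e_1,\dots,e_Y$ of the candidates are independent uniformly random $k$-subsets of $I$.

Suppose that the revealed information satisfies
$$X_B\le2k\delta n\ \text{ for all }B,\qquad \sum_BW_B\le\gamma n^\ell,\qquad Y\ge4Dn\log n.\tag{8}$$
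Then, whatever the sets $e_i$ turn out to be, the traces together contain at most $\sum_B\binom{X_B}{\ell}\le\gamma n^\ell$ sets of size $\ell$.

Reveal $e_1,e_2,\dots$ in order. Call the index $i$ **bad** if $e_i$ shares at least $\ell$ vertices with the trace of some non-candidate, or with some $e_j$ where $j<i$. Otherwise call it **good**. Given $e_1,\dots,e_{i-1}$, the probability that $i$ is bad is at most
$$\frac{b\gamma n^\ell}{\binom n\ell}\le b\gamma\ell^\ell=4^{-(b+1)}.$$
A union bound over sets of indices shows that the probability of at least $Y/(b+1)$ bad indices is at most $2^Y4^{-Y}\le n^{-Dn}$.

Suppose that fewer than $Y/(b+1)$ indices are bad. Then the number of good indices is more than $b$ times the number of bad ones. No $\ell$-set lies in two good traces, so each bad trace shares an $\ell$-set with at most $b$ good traces. Hence some good $e_i$ shares no $\ell$-set with a bad trace. It also shares no $\ell$-set with another good trace or with the trace of a non-candidate. So $e_i$ satisfies the conclusion of (P).

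Thus, whenever (8) holds, the conditional probability of failure is at most $n^{-Dn}$. Together with (6) and (7), this proves (4).

**Step 4: all sets at once.** There are at most $n^{An}(M+1)^d$ pairs $(I,K)$ with $|I|=n$, and $M$ is polynomial in $n$. By (4), with probability $1-o(1)$ no such pair fails. Fix such an outcome.

Let $I$ and $K$ satisfy the hypotheses of (P), where now $|I|\ge n$. Each block $B\notin K$ has $|I\cap V(B)|\le k\delta|I|$. Let $I'$ be a uniformly random $n$-subset of $I$. Hoeffding's inequality for sampling without replacement gives
$$\Pr\big(|I'\cap V(B)|>2k\delta n\big)\le\exp(-2k^2\delta^2n).$$
Since $M$ is polynomial in $n$, some choice of $I'$ has $|I'\cap V(B)|\le2k\delta n$ for all $B\notin K$. The pair $(I',K)$ does not fail, so $I'$ contains the required transversal. ∎

## 3. The lower bound in Theorem 2

Apply Proposition 5 with $A=kd$ and $n$ large, on a set $V$ of size
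$$N=\lfloor nm^d\rfloor\le n^{kd}.$$
Say that a block **holds** a set $X$ if $X$ is contained in one of its parts.

Take $d$ parts from $d$ different blocks. The size of their intersection is binomial with mean $Nm^{-d}\le n$. By (2), the probability that some such intersection has at least $2n$ vertices is at most $(kM)^d\exp(-n/3)=o(1)$. We may therefore fix blocks that satisfy both (P) and the following property.

> **(Q)** Every set held by $d$ different blocks has fewer than $2n$ vertices.

Define a $k$-graph $H$ on $V$. A $k$-set $e$ is an edge if all three of the following conditions hold.

- **(a)** $e$ is a transversal of some block.
- **(b)** For every block $B$ with $|e\cap V(B)|\ge\ell$, either $e$ is a transversal of $B$ or $B$ holds $e$.
- **(c)** At most $d-1$ blocks hold $e$.

**Lemma 6.** $H\in\mathcal A_d^\ell$.

*Proof.* We prove the following by downward induction on $j\in\{0,\dots,d\}$: if $X\subseteq V$ is held by at least $j$ blocks, then $H[X]\in\mathcal A_{d-j}^\ell$. The lemma is the case $j=0$, $X=V$.

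If $j=d$, then $H[X]$ is edgeless by (c).

Now let $j<d$. Let $G$ be an $\ell$-growing subgraph of $H[X]$, with edge ordering $e_1,\dots,e_t$. By (a), $e_1$ is a transversal of some block $B$. In particular, $B$ does not hold $X$.

Suppose that $e_1,\dots,e_{i-1}\subseteq V(B)$. Then $|e_i\cap V(B)|\ge\ell$. By (b), $e_i$ is a transversal of $B$ or lies in a part of $B$. In both cases $e_i\subseteq V(B)$. By induction on $i$, the sets $V_h=V(G)\cap B_h$, for $1\le h\le k$, form a splitting of $G$.

Each $V_h$ is held by $B$ and by every block that holds $X$. So it is held by at least $j+1$ blocks. By the induction hypothesis, $H[V_h]$ and its subgraph $G[V_h]$ lie in $\mathcal A_{d-j-1}^\ell$. Hence $H[X]\in\mathcal A_{d-j}^\ell$. ∎

**Lemma 7.** $\alpha(H)<2\delta^{-d}n$.

*Proof.* Let $I\subseteq V$ with $|I|\ge2\delta^{-d}n$. Choose the largest $j\in\{0,\dots,d\}$ for which there are a set $K$ of $j$ blocks and a set $J\subseteq I$ such that $|J|\ge\delta^j|I|$ and every block of $K$ holds $J$. The value $j=0$ is always possible.

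Since $|J|\ge2n$, property (Q) gives $j\le d-1$. By the maximality of $j$, every part of every block outside $K$ contains fewer than $\delta|J|$ vertices of $J$.

Apply (P) to $J$ and $K$. We obtain a block $B\notin K$ and a transversal $e\subseteq J$ of $B$. The blocks meeting $e$ in at least $\ell$ vertices are exactly $B$ and the $j\le d-1$ blocks of $K$, and each block of $K$ holds $e$. Thus $e$ satisfies (a), (b) and (c), so $I$ is not independent. ∎

Given a large integer $n'$, take $n=\lfloor\delta^dn'/2\rfloor$. Lemmas 6 and 7 give
$$R_d^\ell(n')\ge\lfloor nm^d\rfloor=\Omega\left(n'\Big(\frac{(n')^{k-1}}{\log n'}\Big)^{d/(k-\ell)}\right).$$
Bounded values of $n'$ are covered by decreasing the constant, since $R_d^\ell(n')\ge n'-1\ge1$.

Since $\mathcal A_d^\ell$ is closed under taking subgraphs, none of its members contains an $F\notin\mathcal A_d^\ell$. So every such $F$ has $r(F,n')>R_d^\ell(n')$. This proves the lower bounds in Theorems 1 and 2.

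## 4. Matching upper bounds

A $k$-graph is **linear** if any two of its edges share at most one vertex. We use the following theorem.

**Theorem (Duke, Lefmann and Rödl [7]).** For each $k\ge3$ there are $c',\tau_0>0$ such that the following holds for $\tau\ge\tau_0$. Every linear $k$-graph with $v$ vertices and maximum degree at most $\tau^{k-1}$ has an independent set of size at least $c'(v/\tau)(\log\tau)^{1/(k-1)}$.

For an $\ell$-set $L$ in a $k$-graph $H$, let
$$U(L)=\bigcup_{e\in E(H),\ e\supseteq L}(e\setminus L).$$
For $\ell=k-1$, the next lemma is essentially the theorem of Kostochka, Mubayi and Verstraëte [13]. The general case follows from a standard sampling argument.

**Lemma 8.** Let $2\le\ell<k$, $s\ge1$ and $n\ge2$. Let $H$ be a $k$-graph on $N$ vertices with $\alpha(H)<n$ and $|U(L)|\le s$ for every $\ell$-set $L$. Then
$$N\le C_k\,s\Big(\frac{n^{k-1}}{\log n}\Big)^{1/(k-\ell)},$$
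where $C_k$ depends only on $k$.

*Proof.* Put $u=(N/s)^{(k-\ell)/(k-1)}$. We must show that $u^{k-1}=O(n^{k-1}/\log n)$, so we may assume that $u$ is large. Note that $N/s\ge u^{1+1/(k-2)}$.

Let $\Delta_j$ be the largest number of edges containing a $j$-set. For $j\le\ell$ we have
$$\Delta_j\le N^{\ell-j}s^{k-\ell}=N^{k-j}u^{-(k-1)}.$$
For $j\ge\ell$ we have $\Delta_j\le s^{k-j}$. It follows that
$$|E(H)|\le u(N/u)^k,\qquad \Delta_j\le(N/u)^{k-j}u^{-1/k}\quad(2\le j\le k-1).$$

Put $t=u^{1/(2k^2)}$, and keep each vertex independently with probability $p=tu/N\le1$. The expected number of vertices kept is $tu$. The expected number of edges kept is at most $ut^k$. The expected number of kept pairs of edges sharing at least two vertices is at most
$$\sum_{j=2}^{k-1}|E(H)|\binom kj\Delta_j\,p^{2k-j}\le2^k\,u\,t^{2k-2}u^{-1/k}=2^kut^{-2}.$$
By (2) and Markov's inequality, some sample has at least $tu/2$ vertices, at most $4ut^k$ edges, and at most $tu/8$ such pairs.

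Delete one vertex from each such pair. Also delete all vertices of degree greater than $32kt^{k-1}$, of which there are at most $tu/8$. This leaves a linear induced subgraph with at least $tu/4$ vertices and maximum degree at most $32kt^{k-1}$.

The theorem of Duke, Lefmann and Rödl now gives $n=\Omega(u(\log u)^{1/(k-1)})$. If $u\ge\sqrt n$, this yields $u^{k-1}=O(n^{k-1}/\log n)$. If $u<\sqrt n$, that bound is immediate. ∎

**Proof of the upper bound in Theorem 2.** Let $H\in\mathcal A_d^\ell$ with $\alpha(H)<n$, and let $L$ be an $\ell$-set with $U(L)\ne\emptyset$. We claim that $H[U(L)]\in\mathcal A_{d-1}^\ell$.

Let $G$ consist of the edges of $H$ that contain $L$, followed by the edges of $H[U(L)]$. Then $G$ is $\ell$-growing. So it has a splitting whose classes induce members of $\mathcal A_{d-1}^\ell$.

If two vertices of $L$ lie in the same class, then every edge containing $L$ lies in that class. Hence so does $U(L)$, and the claim follows.

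Otherwise $L$ meets $\ell\ge2$ classes, and every edge containing $L$ has one vertex in each class. Then $U(L)$ lies in the other $k-\ell$ classes, so each edge of $H[U(L)]$ lies inside a single class. Thus $H[U(L)]$ is a disjoint union of members of $\mathcal A_{d-1}^\ell$, and the claim follows again.

Therefore $|U(L)|\le R_{d-1}^\ell(n)$ for all $L$, where $R_0^\ell(n)=n-1$. Lemma 8 gives
$$R_d^\ell(n)\le C_k\,R_{d-1}^\ell(n)\Big(\frac{n^{k-1}}{\log n}\Big)^{1/(k-\ell)}.$$
Induction on $d$ finishes the proof. ∎

**Proof of Corollary 3 and the rest of Theorem 1.** A $k$-graph $H$ is $\operatorname{cone}(F)$-free exactly when $H[U(S)]$ is $F$-free for every $(k-1)$-set $S$. If also $\alpha(H)<n$, then $|U(S)|<r(F,n)$ for all $S$. Lemma 8 with $\ell=k-1$ gives
$$r(\operatorname{cone}(F),n)=O\Big(\frac{n^{k-1}}{\log n}\,r(F,n)\Big).\tag{9}$$
Starting from $r(T_{k,0},n)=n$, this proves the stated upper bound for $T_{k,d}$ and all its subgraphs. These include the $(d-1)$-fold cone over $F_{2k-1}$. The case $d=1$ completes the proof of Theorem 1.

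For the lower bound, consider any splitting of $\operatorname{cone}(F)$, and let $S$ be the added $(k-1)$-set. If two vertices of $S$ share a class, then all vertices lie in that class. Otherwise $S$ meets $k-1$ classes, and $V(F)$ lies in the remaining class. In either case $F$ lies inside one class. Hence
$$F\notin\mathcal A_{d-1}^{k-1}\quad\Longrightarrow\quad\operatorname{cone}(F)\notin\mathcal A_d^{k-1}.$$
Since $T_{k,0}\notin\mathcal A_0^{k-1}$ and $F_{2k-1}\notin\mathcal A_1^{k-1}$, both hypergraphs in Corollary 3 lie outside $\mathcal A_d^{k-1}$. Theorem 2 now gives the lower bound. ∎

## 5. Proof of Theorem 4

The upper bound is (9). For the lower bound, let $n$ be large. Let $G$ be an $F$-free $k$-graph on $s=r(F,n)-1$ vertices with $\alpha(G)<n$. Apply Proposition 5 with $\ell=k-1$, $d=1$ and $A=\rho+k$, on a set $V$ of size
$$N=\lfloor sm\rfloor=n^{\rho+k-1+o(1)}.$$
Independently, choose a uniformly random map $g:V\to V(G)$. Put $q=\lceil\log n\rceil$.

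Each of the following variables is binomial with mean at most $1$:

- the number of blocks $B$ with $S\subseteq V(B)$, for a given $(k-1)$-set $S$;
- the size of $P\cap g^{-1}(x)$, for a given part $P$ and vertex $x\in V(G)$.

There are polynomially many such variables, and $1/q!=n^{-\omega(1)}$. By (2), we can fix an outcome in which (P) holds and all these variables are at most $q$. Divide each part into at most $q$ sets, called **cells**, on each of which $g$ is injective.

Let $H_0$ be the $k$-graph on $V$ with two kinds of edges:

1. transversals of a block that meet every other block in at most $k-2$ vertices;
2. $k$-subsets of a cell that $g$ maps onto an edge of $G$.

It has the following three properties.

**(i) Every cell induces an $F$-free subgraph of $H_0$.** No edge of the first kind lies inside a part. So $g$ embeds the subgraph induced by a cell into $G$.

**(ii) For each $(k-1)$-set $S$, the set $U(S)$ in $H_0$ is covered by at most $Q=kq^2$ cells.** Every edge lies in $V(B)$ for some block $B$. At most $q$ blocks have $S\subseteq V(B)$, and each block has at most $kq$ cells.

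**(iii) $\alpha(H_0)<a$, where $a=\lceil qn/\delta\rceil$.** Let $|I|=a$. If some part contains more than $\delta a$ vertices of $I$, then some cell contains at least $n$ of them. In that case $I$ contains an edge of the second kind. Otherwise (P), with $K=\emptyset$, gives an edge of the first kind inside $I$.

For each $S$ with $U(S)\neq\emptyset$, fix a cover as in (ii). Choose one cell $\phi(S)$ from this cover uniformly at random, independently for different $S$. Let $H$ consist of those edges $e$ of $H_0$ for which
$$v\in\phi(e\setminus\{v\})\qquad\text{for every }v\in e.$$
In $H$, each nonempty set $U(S)$ lies inside one cell. By (i), $H$ is $\operatorname{cone}(F)$-free.

Each edge of $H_0$ survives with probability at least $Q^{-k}$. For edges that pairwise share at most $k-2$ vertices, the survival events are mutually independent.

Put $z=\lceil3kAQ^k\log n\rceil$, and fix $I\subseteq V$ with $|I|=2za$. Let $\mathcal E$ be a maximal family of edges of $H_0[I]$ that pairwise share at most $k-2$ vertices. Let $\Gamma$ be the $(k-1)$-graph on $I$ formed by all $(k-1)$-subsets of members of $\mathcal E$. By maximality, every edge of $H_0[I]$ contains an edge of $\Gamma$. So $\alpha(\Gamma)<a$ by (iii).

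Sample the vertices of $I$ independently with probability $1/z$, and delete one vertex from each sampled edge of $\Gamma$. Taking expectations gives
$$a>\alpha(\Gamma)\ge2a-k|\mathcal E|z^{-(k-1)}.$$
Hence $|\mathcal E|\ge az^{k-1}/k\ge az^2/k$. The probability that $I$ is independent in $H$ is therefore at most
$$\exp\big(-az^2/(kQ^k)\big)\le n^{-3Aza}.$$
There are at most $n^{2Aza}$ choices of $I$. So some outcome has
$$\alpha(H)<2za\le n(\log n)^C,$$
where $C$ is a constant.

Given a large integer $n'$, apply this with $n=\lfloor n'/(\log n')^C\rfloor$. Then
$$r(\operatorname{cone}(F),n')>N=(n')^{\rho+k-1+o(1)}.\qquad∎$$
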